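# Planar maps and continued fractions by edge deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouttier and Guitter showed that the distance-dependent two-point function of planar maps with controlled face degrees gives the continued fraction coefficients of the generating function of maps with a boundary. They deduced closed determinantal formulas for it. We give a short, self-contained proof of these results. It uses no coding by trees, no cutting along geodesics, no solution of Tutte's equation and no identity between Schur functions. The main observation is that one can always remove a leaf or an edge from the boundary of a pointed map without changing the distances to the marked vertex.

## 1. Introduction

### 1.1. General introduction

Maps with a boundary of given length are classically counted by deleting a boundary edge, as Tutte did [1]. Deleting an edge generally changes distances, so maps with two points at a given distance have been counted by other means, mainly through bijections with trees [2, 3]. The exact formulas found in [2] for bipartite maps were partly guessed. Bouttier and Guitter [4] proved them and extended them to arbitrary face degrees, by showing that one continued fraction governs both problems.

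Their proof, also presented in [5], has three stages.

1. The continued fraction comes from the coding of maps by mobiles [3], or from cutting maps into slices along leftmost geodesics.
2. The generating functions of maps with a boundary are computed by solving Tutte's equation, by integrating over a vertex weight, or by a further bijection.
3. Their Hankel determinants are transformed and recognized as symplectic Schur functions.

Several other approaches have appeared since. Slices have been extended to hypermaps [6], and they lead to direct recursions for triangulations and quadrangulations [7]. Bergère, Eynard, Guitter and Oukassi [8] recover the determinantal formula, in the wider setting of hypermaps, from mobiles and Baker–Akhiezer functions. Qu [9] obtains the recursion (2.1) below from the saddle-point equation of the matrix model. In all these works, the link with distances comes from trees or slices.

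Our aim is to show that edge deletion is enough, provided the edge is well chosen. This replaces the first stage by an induction on the number of edges (Sect. 2). We have not found this argument in the literature. The freedom to choose the edge is familiar from peeling [10], and Budd [11] uses Tutte equations refined by boundary distances for a different problem.

The second stage becomes a telescoping sum (Sect. 3). It starts from a commutation relation which appears, for hypermaps, in [8, Sect. 2.3]. The third stage becomes Christoffel's classical argument for orthogonal polynomials [12, Sect. 2.5] (Sect. 4); see [13] for its connection with Hankel determinants of Motzkin numbers. We prove both ingredients in the form needed. Sect. 5 treats bipartite maps and the simplest examples, and Sect. 6 contains final remarks.

### 1.2. Overview of the results

Maps are planar and may have loops and multiple edges. A map is *rooted* by marking a corner. This selects a root vertex, a root face, and a root edge leaving the root vertex with the root face on its right. The map with one vertex and no edge has a root face of degree $0$. A map is *pointed* by marking a vertex, its *origin*. Faces of degree $k$ have weight $g_k$, and generating functions are formal power series in $g_1,g_2,\dots$ over $\mathbb Q$.

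Let $F_n$ count rooted maps whose root face has degree $n$, this face being unweighted. A pointed rooted map has *type* $(i\to j)$ if its root edge leads from distance $i$ to distance $j$ from the origin. With all faces weighted, let $R_n-1$ count the types $(i\to i-1)$ with $1\le i\le n$, and let $T_n$ count the types $(i\to i)$ with $0\le i\le n$. These are the cumulative two-point functions.

We prove the following three statements, which are the main results of [4].

**(I) The continued fraction.** The series $T_n$ has a square root $S_n$ with non-negative coefficients, and

$$
\sum_{n\ge0}F_nz^n=\cfrac{1}{1-S_0z-\cfrac{R_1z^2}{1-S_1z-\cfrac{R_2z^2}{1-\cdots}}}\ . \tag{1.1}
$$

**(II) The moments.** Consider walks on $\mathbb Z$ with steps $+1,0,-1$ of respective weights $1,S,R$. Let $P(n)$ count those of length $n$ from $0$ to $0$, and let $P^+(n)$ count those which also stay non-negative. Let $R,S$ be the unique power series such that

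$$
S=\sum_{k\ge1}g_kP(k-1),\qquad R=1+\frac12\sum_{k\ge1}g_kP(k)-\frac{S^2}2 . \tag{1.2}
$$

Then $R_n\to R$ and $S_n\to S$ coefficientwise, and

$$
F_n=\sum_{q\ge0}A_qP^+(n+q),\qquad A_q=R\Big(\delta_{q,0}-\sum_{k\ge q+2}g_kP(k-q-2)\Big). \tag{1.3}
$$

**(III) The two-point function.** Fix $p\ge1$ and set $g_k=0$ for $k>p+2$. Any of $g_1,\dots,g_{p+1}$ may be set to zero as well. The polynomial $A(t)=\sum_qA_qt^q$ then has degree $p$. Let $x_1^{\pm1},\dots,x_p^{\pm1}$ be the roots, in an algebraic closure, of the characteristic equation

$$
A\big(\sqrt R\,x+S+\sqrt R/x\big)=0 . \tag{1.4}
$$

Let $C_m$ be the column vector $(x_i^m-x_i^{-m})_{1\le i\le p}$, and define the $p\times p$ determinants

$$
\Delta_n=\det(C_{n+1},C_{n+2},\dots,C_{n+p}),\qquad \tilde\Delta_n=\det(C_{n},C_{n+2},\dots,C_{n+p}).
$$

Then $\Delta_n\ne0$ for all $n\ge0$, and

$$
R_n=R\,\frac{\Delta_{n+1}\Delta_{n-1}}{\Delta_n^2}\quad(n\ge1),\qquad
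S_n=S-\sqrt R\left(\frac{\tilde\Delta_{n+1}}{\Delta_{n+1}}-\frac{\tilde\Delta_n}{\Delta_n}\right)\quad(n\ge0). \tag{1.5}
$$

The symplectic Schur function of a partition $\lambda$ with $p$ parts is given by Weyl's formula $\det(C_{\lambda_p+1},\dots,C_{\lambda_1+p})/\Delta_0$ [14]. Thus $\Delta_n/\Delta_0$ and $\tilde\Delta_n/\Delta_0$ are the Schur functions of $(n,\dots,n)$ and $(n,\dots,n,n-1)$, and (1.5) is also the Schur function formula of [4].

A monomial involves only finitely many weights. It therefore suffices to prove (I) and (II) for bounded face degrees, which we assume from now on.

## 2. From planar maps to continued fractions, via edge deletion

This section proves (I). We label maps by distances (Sect. 2.1), show that the generating function for given boundary labels is a product over the boundary steps (Sect. 2.2), and specialize this formula (Sect. 2.3).

### 2.1. Paths and labelled maps

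A *path* is a walk on the non-negative integers with steps
$$U_m:\ m-1\to m,\qquad L_m:\ m\to m,\qquad D_m:\ m\to m-1 .$$
We give these steps the weights $1$, $S_m$ and $R_m$, and write $w(\omega)$ for the product of the weights along a path $\omega$. The transfer matrix $Q=(Q_{i,j})_{i,j\ge0}$ is tridiagonal, with $Q_{m-1,m}=1$, $Q_{m,m}=S_m$ and $Q_{m,m-1}=R_m$.

For now, we *define* $(R_m)_{m\ge1}$ and $(S_m)_{m\ge0}$ by the system

$$
S_m=\sum_{k\ge1}g_k\,(Q^{k-1})_{m,m},\qquad R_m=1+\sum_{k\ge1}g_k\,(Q^{k-1})_{m,m-1}, \tag{2.1}
$$

known from [3]. It has a unique solution, since it determines the terms of each degree in the $g_k$ from those of lower degree. Agreement with the definitions of Sect. 1.2 is proved in Sect. 2.3.

A *labelled map* is a rooted map with a non-negative integer $\ell(v)$ at each vertex $v$, such that:

- the labels of adjacent vertices differ by at most $1$;
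- exactly one vertex $v_0$ has no *lower neighbour*, that is, no neighbour with a smaller label.

These labellings are exactly the functions

$$
\ell(v)=c+d(v_0,v),\qquad c\ge0, \tag{2.2}
$$

where $d$ is the graph distance. Indeed, such a function satisfies both conditions. Conversely, moving repeatedly to a lower neighbour leads from $v$ to $v_0$ in $\ell(v)-\ell(v_0)$ steps, and the first condition forbids a shorter route. This local description of distances is standard; see for instance [15].

Going once around the root face, starting along the root edge, we read a closed path of labels, the *contour*. Let $Z(\omega)$ count labelled maps with contour $\omega$, the root face being unweighted. Its coefficients are finite, because the face degrees fix the number of edges. Moving the root corner shows that $Z(\omega)$ is invariant under cyclic shifts of $\omega$. If $\omega$ has length $0$, the map is a single vertex and $Z(\omega)=1$.

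### 2.2. The product formula

We claim that, for every closed path $\omega$,

$$
Z(\omega)=w(\omega). \tag{2.3}
$$

The proof rests on two deletion rules:

$$
Z(\alpha L_m)=\sum_{k\ge1}g_k\sum_{\substack{\gamma:\,m\to m\\ |\gamma|=k-1}}Z(\alpha\gamma), \tag{2.4}
$$

$$
Z(\alpha U_mD_m)=Z(\alpha)+\sum_{k\ge1}g_k\sum_{\substack{\gamma:\,m\to m-1\\ |\gamma|=k-1}}Z(\alpha U_m\gamma). \tag{2.5}
$$

Here $\alpha$ is any closed path, starting at $m$ in (2.4) and at $m-1$ in (2.5), and $|\gamma|$ is the number of steps of $\gamma$.

Let $e$ be the edge traversed at the last step of the contour. Call $e$ *removable* if every vertex other than $v_0$ still has a lower neighbour once $e$ is deleted. Every vertex then remains connected to $v_0$, so $e$ is not a bridge. By planarity, its other side lies on a face different from the root face, of some degree $k$.

Deleting a removable edge merges these two faces. The result is a labelled map, which we root at the corner containing the old root corner. In its contour, the last step has been replaced by the path $\gamma$ read along the other $k-1$ sides of the lost face. The inverse operation draws an edge in the root face between the corners where $\gamma$ begins and ends, so as to enclose the sides of $\gamma$ in a new face of degree $k$.

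*The contour ends with $L_m$.* The edge $e$ joins equal labels, so neither deleting nor adding it affects lower neighbours. Hence $e$ is always removable, and the inverse operation always gives a labelled map. This proves (2.4).

*The contour ends with $U_mD_m$.* Let $e'$ be the edge traversed at the step $U_m$, and let $v$ be the vertex labelled $m$ reached by this step. There are two cases.

- If $e'=e$, then $v$ is a leaf, since $e$ is not a loop and bounds the corner at $v$ on both sides. Removing this leaf gives a labelled map with contour $\alpha$. Conversely, a leaf labelled $m$ can be attached in the root corner of any such map. This case contributes $Z(\alpha)$.
- If $e'\ne e$, then $v$ keeps a lower neighbour through $e'$, so $e$ is removable. Conversely, take any labelled map with contour $\alpha U_m\gamma$. The new edge provides a lower neighbour only to $v$, which already has one through $e'$. So the inverse operation gives a labelled map, in which $e'\ne e$. This case contributes the sum in (2.5).

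This proves (2.5).

These rules determine $Z$. A closed path of positive length has either a level step or, at its maximum, two cyclically consecutive steps $U_mD_m$. After a cyclic shift, one of the two rules therefore applies. It gives the coefficient of $g_{k_1}\cdots g_{k_r}$ in $Z(\omega)$ in terms of coefficients for which $|\omega|+k_1+\dots+k_r$ is smaller by $2$. By induction, only one family of series is cyclically invariant, equals $1$ on paths of length $0$, and obeys (2.4) and (2.5).

The family $w(\omega)$ has the first two properties. For this family, (2.4) and (2.5) are the two equations (2.1) multiplied by $w(\alpha)$. This proves (2.3).

### 2.3. Identification of $F_n$, $R_n$ and $S_n$

Doubling the root edge of a map creates a face of degree $2$, which we take as the new root face. Distances are unchanged. Every map with a root face of degree $2$ is obtained exactly once in this way, except for the tree with one edge.

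By (2.2), the contour $D_nU_n$ therefore corresponds to pointed rooted maps of type $(i\to i-1)$ with $c=n-i\ge0$, together with the one-edge tree, of weight $1$. Likewise the contour $L_nL_n$ corresponds to the types $(i\to i)$ with $i\le n$; the one-edge tree does not occur here, as it cannot carry equal labels. Now (2.3) gives

$$
Z(D_nU_n)=R_n,\qquad Z(L_nL_n)=S_n^2,\qquad Z(L_n)=S_n .
$$

So the solution $R_n$ of (2.1) is the two-point function of Sect. 1.2, we have $T_n=S_n^2$, and $S_n$ has non-negative coefficients.

Next, every rooted map has exactly one labelling in which the root vertex has label $0$. Summing (2.3) over the paths of length $n$ from $0$ to $0$ gives

$$
F_n=(Q^n)_{0,0}. \tag{2.6}
$$

To conclude we argue as in Flajolet [16]. Let $G_m$ count the paths from $m$ to $m$ that never go below $m$, with an extra weight $z$ per step. Cutting them at their returns to $m$ gives $G_m=1/(1-S_mz-R_{m+1}z^2G_{m+1})$. Since $G_0=\sum_nF_nz^n$, iteration yields (1.1).

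## 3. The moments, via a telescoping sum

This section proves (II). We express the moments through entries of $Q$ near an arbitrary height $m$ (Sect. 3.1), and then let $m\to\infty$ (Sect. 3.2). All matrices have finitely many non-zero diagonals, so their products involve only finite sums.

### 3.1. A conserved quantity

For a polynomial $f$, put $\mathcal L(f)=f(Q)_{0,0}$, so that $\mathcal L(t^n)=F_n$ by (2.6). Let

$$
V'(t)=t-\sum_{k\ge1}g_kt^{k-1},\qquad Y=V'(Q).
$$

The system (2.1) says that $Y_{m,m}=0$ and $Y_{m,m-1}=1$. Let $N$ be the strictly lower triangular part of $Y$, so that $Y-N$ is strictly upper triangular. As $Q$ commutes with $Y$, we have $[Q,N]=-[Q,Y-N]$. Because $Q$ is tridiagonal, the left side is lower triangular and the right side is upper triangular. Both are therefore diagonal.

The diagonal entries of $[Q,N]$ are $Y_{1,0}=1$ for $m=0$, and $Y_{m+1,m}-Y_{m,m-1}=0$ for $m\ge1$. Thus

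$$
[Q,N]_{i,j}=\delta_{i,0}\,\delta_{j,0}. \tag{3.1}
$$

Set $X=f(Q)N$. Then $[Q,X]=f(Q)[Q,N]$ has diagonal entries $\mathcal L(f),0,0,\dots$. On the other hand, direct multiplication gives $[Q,X]_{m,m}=I_m-I_{m-1}$, where $I_m=X_{m+1,m}-R_{m+1}X_{m,m+1}$ and $I_{-1}=0$. Summing, we obtain

$$
\mathcal L(f)=X_{m+1,m}-R_{m+1}X_{m,m+1}\qquad\text{for every }m\ge0. \tag{3.2}
$$

Conserved quantities of this kind were found by other methods in [17] and [4].

### 3.2. The limit of large heights

The series $R_m=Z(D_mU_m)$ and $S_m=Z(L_m)$ count pointed maps whose root vertex is within distance $m$ of the origin. Only finitely many maps have given face degrees, so each coefficient is eventually constant in $m$. Call the limits $R$ and $S$.

Say that a matrix $M$ has *symbol* $\mu(\zeta)$ if $M_{m,m+i}\to[\zeta^i]\,\mu$ as $m\to\infty$, for every $i$. The symbol of a product is the product of the symbols. The symbol of $Q$ is

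$$
\tau=\zeta+S+R/\zeta ,
$$

and $P(n)=[\zeta^0]\tau^n$. In the limit, (2.1) becomes

$$
S=\sum_kg_kP(k-1),\qquad R=1+\sum_kg_k[\zeta^{-1}]\tau^{k-1}.
$$

The symmetry $\zeta\to R/\zeta$ gives $P(k)=SP(k-1)+2[\zeta^{-1}]\tau^{k-1}$, which turns these equations into (1.2). They determine $R$ and $S$ degree by degree.

The symbol $\eta$ of $N$ consists of the negative powers of $\zeta$ in $V'(\tau)$. Letting $m\to\infty$ in (3.2) gives

$$
\mathcal L(f)=[\zeta^0]\ (\zeta-R/\zeta)\,f(\tau)\,\eta . \tag{3.3}
$$

Let $J$ be the matrix $Q$ with every $R_m,S_m$ replaced by $R,S$. Put $\mathcal L_0(f)=f(J)_{0,0}$, so that $\mathcal L_0(t^n)=P^+(n)$. Define monic Chebyshev polynomials by $u_{-1}=0$, $u_0=1$ and

$$
t\,u_j=u_{j+1}+Su_j+Ru_{j-1}. \tag{3.4}
$$

By induction on $j$, row $0$ of $u_j(J)$ is the $j$-th unit vector, and $u_j(\tau)$ is a geometric sum. Explicitly,

$$
\mathcal L_0(u_jf)=f(J)_{j,0},\qquad (\zeta-R/\zeta)\,u_j(\tau)=\zeta^{j+1}-(R/\zeta)^{j+1}. \tag{3.5}
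$$

Since $\eta$ contains only negative powers, (3.3) with $f=u_j$ reduces to

$$
\mathcal L(u_j)=[\zeta^{-j-1}]\,V'(\tau)=R\,\delta_{j,0}-\sum_kg_k[\zeta^{-j-1}]\tau^{k-1}.
$$

The last coefficient counts walks of length $k-1$ from $j$ to $-1$. Cutting such a walk at its first step from $0$ to $-1$ gives

$$
[\zeta^{-j-1}]\tau^{k-1}=\sum_{q=0}^{k-2}(J^q)_{j,0}\;R\;P(k-2-q).
$$

By the definition of $A_q$, we get $\mathcal L(u_j)=A(J)_{j,0}=\mathcal L_0(Au_j)$. The $u_j$ form a basis of the polynomials, so

$$
\mathcal L(f)=\mathcal L_0(Af)\qquad\text{for every polynomial }f. \tag{3.6}
$$

Taking $f=t^n$ gives (1.3).

## 4. The two-point function, via Christoffel's argument

This section proves (III). We expand the orthogonal polynomials of $\mathcal L$, multiplied by $A$, in the basis $(u_j)$ (Sect. 4.1). We then evaluate the expansion at the roots of $A$ (Sect. 4.2).

### 4.1. An expansion with $p+1$ terms

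Define monic polynomials by $\phi_0=1$ and

$$
t\,\phi_n=\phi_{n+1}+S_n\phi_n+R_n\phi_{n-1}, \tag{4.1}
$$

where the last term is absent for $n=0$. As in (3.5), we have $\mathcal L(\phi_nf)=f(Q)_{n,0}$. This vanishes if $\deg f<n$, and equals $R_1\cdots R_n$ if $f$ is monic of degree $n$. For the same reason, $\mathcal L_0(u_iu_j)=R^j\delta_{i,j}$.

By (3.6), the coefficient of $u_j$ in $A\phi_n$ is therefore $R^{-j}\mathcal L(\phi_nu_j)$, which vanishes for $j<n$. Since $A\phi_n$ has degree $n+p$,

$$
A\phi_n=\sum_{j=0}^pc_{n,j}\,u_{n+j},\qquad c_{n,0}=\frac{R_1\cdots R_n}{R^n},\qquad c_{n,p}=A_p . \tag{4.2}
$$

Multiply (4.1) by $A$ and compare the coefficients of $u_n$, using (3.4). This gives $Sc_{n,0}+Rc_{n,1}=S_nc_{n,0}+R_nc_{n-1,1}$. Hence

$$
R_n=R\,\frac{c_{n,0}}{c_{n-1,0}},\qquad S_n=S+R\left(\frac{c_{n,1}}{c_{n,0}}-\frac{c_{n-1,1}}{c_{n-1,0}}\right), \tag{4.3}
$$

where the last fraction is absent for $n=0$.

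### 4.2. Evaluation at the roots

The roots of $A$ are $t_i=S+\sqrt R\,(x_i+1/x_i)$. We first check that $\Delta_0\neq0$. By Vandermonde's formula,

$$
\Delta_0=\prod_i(x_i-1/x_i)\prod_{i<j}\frac{t_j-t_i}{\sqrt R}.
$$

No $x_i$ equals $\pm1$, because the series $A(S\pm2\sqrt R)$ has constant term $1$. To see that the $t_i$ are distinct, specialize $g_{p+2}=\varepsilon^p$ and set all other weights to zero. Then $A(s/\varepsilon)=1-s^p+O(\varepsilon)$, which has simple roots in $s$. So the discriminant of $A$ is a non-zero series, and $\Delta_0\ne0$.

Now evaluate (4.2) at each $t_i$, using (3.5) with $\zeta=\sqrt R\,x_i$. The left side vanishes, and we obtain the vector relation

$$
\sum_{j=0}^pc_{n,j}\,R^{j/2}\,C_{n+1+j}=0 .
$$

Take its determinant with the $p-1$ columns $C_{n+2},\dots,C_{n+p}$, and then with the $p-1$ columns $C_{n+3},\dots,C_{n+p+1}$. Each time only two terms survive:

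$$
c_{n,0}\,\Delta_n=(-1)^pA_pR^{p/2}\,\Delta_{n+1},\qquad c_{n,0}\,\tilde\Delta_{n+1}=-\sqrt R\;c_{n,1}\,\Delta_{n+1}. \tag{4.4}
$$

As $c_{n,0}\ne0$, the first identity shows by induction that $\Delta_n\neq0$ for all $n$. Substituting (4.4) into (4.3) gives (1.5). For $n=0$ we use $\tilde\Delta_0=0$, which holds because $C_0=0$. This completes the proof of (I), (II) and (III).

The Hankel determinants, which we did not need, follow as a by-product. Changing basis from $(t^m)$ to $(\phi_m)$ diagonalizes the Hankel matrix, so (4.2) and (4.4) give

$$
\det_{0\le i,j\le n}F_{i+j}=\prod_{m=0}^nR^mc_{m,0}=R^{n(n+1)/2}\big((-1)^pA_pR^{p/2}\big)^{n+1}\,\frac{\Delta_{n+1}}{\Delta_0}.
$$

## 5. Special cases

### 5.1. Maps with even face degrees

Suppose that only $g_2,g_4,\dots,g_{2p+2}$ are non-zero. No map has exactly one face of odd degree, so $S_n=Z(L_n)=0$ and $S=0$. The polynomial $A$ is then even, of degree $2p$. We may apply (III) with $2p$ in place of $p$ and with the roots $x_1,\dots,x_p,-x_1,\dots,-x_p$.

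In column $j$ of $\Delta_n$, the entry for $-x_i$ is $(-1)^{n+j}$ times the entry for $x_i$. Extract a factor $(-1)^n$ from each of the last $p$ rows, and take sums and differences of paired rows. This separates the odd columns from the even ones:

$$
\Delta_n=\kappa\,(-1)^{pn}E_nE_{n+1},\qquad E_n=\det_{1\le i,j\le p}\big(x_i^{\,n+2j-1}-x_i^{-n-2j+1}\big),
$$

with $\kappa=\pm2^p$ independent of $n$. Hence

$$
R_n=R\,\frac{E_{n-1}E_{n+2}}{E_nE_{n+1}}, \tag{5.1}
$$

which is the formula predicted in [2] and proved in [4].

### 5.2. Triangulations and quadrangulations

In both cases there is a single parameter $y=x_1^2$. For triangulations, $R=1+2g_3RS$, and (1.4) reads $g_3R^{3/2}(x+1/x)=1$. For quadrangulations, $R=1+3g_4R^2$, and (1.4) reads $g_4R^2(y+1+1/y)=1$. Formulas (1.5) and (5.1) give, respectively, the known expressions

$$
R_n=R\,\frac{(1-y^n)(1-y^{n+2})}{(1-y^{n+1})^2},\qquad R_n=R\,\frac{(1-y^n)(1-y^{n+3})}{(1-y^{n+1})(1-y^{n+2})}.
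$$

## 6. Conclusion and discussion

Tutte's equation is quadratic because the deleted edge may be a bridge. The rules (2.4) and (2.5) are linear because we delete only a leaf or an edge that is not needed to descend to the origin, and such an edge is never a bridge. The same choice preserves distances. The product formula (2.3), which mobiles and slices explain bijectively, can then be checked by substitution.

The argument also shows where exact solvability enters. Give each vertex $v\ne v_0$ an extra weight $a_{\ell(v)}$. The term $Z(\alpha)$ in (2.5) is multiplied by $a_m$, and (2.3) remains true once the term $1$ in (2.1) is replaced by $a_m$. The commutator in (3.1) then has diagonal entries $a_1,\ a_2-a_1,\ a_3-a_2,\dots$. For constant weights only the first entry survives, and this is what gives the conserved quantity (3.2) and the closed formulas.

## References

[1] W. T. Tutte, *On the enumeration of planar maps*, Bull. Amer. Math. Soc. **74** (1968) 64–74.

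[2] J. Bouttier, P. Di Francesco and E. Guitter, *Geodesic distance in planar graphs*, Nucl. Phys. B **663** (2003) 535–567.

[3] J. Bouttier, P. Di Francesco and E. Guitter, *Planar maps as labeled mobiles*, Electron. J. Combin. **11** (2004) R69.

[4] J. Bouttier and E. Guitter, *Planar maps and continued fractions*, Comm. Math. Phys. **309** (2012) 623–662, arXiv:1007.0419.

[5] J. Bouttier, *Planar maps and random partitions*, habilitation thesis (2019), arXiv:1912.06855.

[6] M. Albenque and J. Bouttier, *The slice decomposition of planar hypermaps*, arXiv:2509.06850.

[7] E. Guitter, *The distance-dependent two-point function of triangulations: a new derivation from old results*, arXiv:1511.01773; *The distance-dependent two-point function of quadrangulations: a new derivation by direct recursion*, arXiv:1512.00179.

[8] M. Bergère, B. Eynard, E. Guitter and S. Oukassi, *Counting mobiles by integrable systems*, arXiv:2312.08196.

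[9] L.-C. Qu, *A geodesic distance interpretation of Lanczos coefficients*, arXiv:2608.16982.

[10] T. Budd, *The peeling process of infinite Boltzmann planar maps*, arXiv:1506.01590.

[11] T. Budd, *Double-scaled SYK from boundary metrics of planar maps*, arXiv:2607.01995.

[12] G. Szegő, *Orthogonal Polynomials*, 4th ed., Amer. Math. Soc., 1975.

[13] C. Krattenthaler, *Hankel determinants of linear combinations of moments of orthogonal polynomials, II*, arXiv:2101.04225.

[14] W. Fulton and J. Harris, *Representation Theory*, Springer, 1991.

[15] J. Bouttier, É. Fusy and E. Guitter, *On the two-point function of general planar maps and hypermaps*, Ann. Inst. Henri Poincaré D **1** (2014) 265–306.

[16] P. Flajolet, *Combinatorial aspects of continued fractions*, Discrete Math. **32** (1980) 125–161.

[17] P. Di Francesco and E. Guitter, *Integrability of graph combinatorics via random walks and heaps of dimers*, J. Stat. Mech. (2005) P09001.
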